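\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ue}{u^{\eps,\delta}}
\newcommand{\kd}{\kappa^{\delta}}
\newcommand{\und}{u_0^{\delta}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An elementary existence proof for a resonant system]
{An elementary existence proof for a\\ two-dimensional resonant system
of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Karlsen, Rascle and Tadmor that a
two-dimensional resonant $3\times3$ system of conservation laws with $BV$
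data has a weak solution, obtained as a strong limit of viscous
approximations. We estimate the spatial translates of the approximations
directly, at each fixed time, by integrating one $2\times2$ determinant of
finite differences. The proof uses no weak limits, div-curl lemma, Murat
lemma, $H$-measures or velocity averaging.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:system}
\begin{split}
 &k_t=0,\qquad l_t=0,\qquad u_t+f(k,u)_x+g(l,u)_y=0,\\
 &(k,l,u)|_{t=0}=(k,l,u_0)(x,y),
\end{split}
\end{equation}
with bounded data of bounded variation. Equivalently, $u$ solves a scalar
conservation law whose flux has the discontinuous coefficients $k(x,y)$ and
$l(x,y)$. The characteristic speeds of the system may coincide, and in
general the total variation of $u$ cannot be bounded. In one dimension, the
classical substitute for such a bound is Temple's singular mapping
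\cite{Temple}.

In two dimensions, existence was proved by Karlsen, Rascle and Tadmor
\cite{KRT}, building on Tadmor, Rascle and Bagnerini \cite{TRB}. They split
two entropy productions into parts that are compact in $W^{-1,2}_{\loc}$ or
bounded as measures, apply Murat's lemma and the div-curl lemma, and then
exclude oscillations from the resulting relation between weak limits.
Aleksi\'c and Mitrovi\'c \cite{AM} weakened their nonlinearity condition.
Results in any dimension have since been obtained from $H$-measures and
velocity averaging; see Panov \cite{Panov}, Lazar and Mitrovi\'c \cite{LM},
and Erceg, Karlsen and Mitrovi\'c \cite{EKM}. The recent work \cite{Mit},
which dispenses with nonlinearity for fluxes that jump across regular
interfaces, also rests on Panov's theory.

The purpose of this note is to prove the theorem of \cite{KRT} by
integration by parts. Let $u$ be a viscous approximation at a fixed time,
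and let $D_h$ be a finite difference of step $h$ in $x$ or in $y$. For each
$\eta>0$ we construct $\R^2$-valued entropy fluxes $p,q$ such that
\[
 (D_hu)^2\le\eta\abs{D_hu}+\det(D_hp,D_hq)+C_\eta\abs{D_h(k,l)}.
\]
Up to a Jacobian, which has integral zero, the determinant is $h$ times an
average of $p_x+q_y$, paired with $D_hp$ or $D_hq$. The standard a priori
estimates bound that pairing as it stands, viscous term included. Hence
$\norm{D_hu}_{L^2}$ is uniformly small, and this is the required compactness.

The ingredients have the following sources. The a priori estimates are those
of \cite{KRT}; we prove them again. The use of a Gram determinant of $f_u$
and $g_u$ comes from \cite{TRB,KRT}. The integration by parts is a form of
Varadhan's interaction identity, which Golse and Perthame \cite{GP} used to
prove regularity for one-dimensional conservation laws. It was applied to the
planar eikonal equation by Ghiraldin and Lamy \cite{GL}, to one-dimensional
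viscous approximations by Karlsen \cite{Karlsen}, and to one-dimensional
schemes with discontinuous flux by Karlsen and Towers \cite{KT}. The last two
papers are the closest in method. Our contribution is to apply the identity
in the two space variables at frozen time, together with the pointwise
inequality above, which needs neither convexity nor second derivatives of the
flux. This replaces the whole compensated compactness part of \cite{KRT}.

\section{Assumptions and statement of the main result}

Write $z=(x,y)$, $\kappa=(k,l)$, $K=[\alpha,\beta]^2$ and
$B(\kappa,u)=(f(k,u),g(l,u))$. Unmarked integrals and the norms
$\norm{\cdot}_p$ are taken over $z\in\R^2$. For the data we assume
\begin{equation}\label{ass:data}
 u_0\in L^1(\R^2;[a,b]),\qquad \kappa\in L^\infty(\R^2;K),\qquad
 \text{$u_0$ and $\kappa$ have finite total variation}.
\end{equation}
In particular $a\le0\le b$. For the flux we assume
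\begin{equation}\label{ass:reg}
 \text{$B$ is Lipschitz and $B_u$ is continuous on $K\times[a,b]$}.
\end{equation}
The nonlinearity assumption is that, for all $\kappa\in K$ and
$\xi\in\R^2\setminus\{0\}$,
\begin{equation}\label{ass:nonlin}
 \text{$u\mapsto\xi\cdot B(\kappa,u)$ is not constant on any nontrivial
 interval}.
\end{equation}
Finally, to keep solutions in $[a,b]$, we assume
\begin{equation}\label{ass:inv}
 B(\kappa,a)=B(\kappa,b)=0\qquad\text{for all $\kappa\in K$}.
\end{equation}

Let $\omega_\delta$ be a standard mollifier on $\R^2$, and put
$\kd=\omega_\delta\star\kappa$ and $\und=\omega_\delta\star u_0$. We denote
by $\ue$ the bounded solution of
\begin{equation}\label{eq:visc}
 u_t+\Div B(\kd,u)=\eps\Delta u,\qquad u|_{t=0}=\und,
\end{equation}
where $0<\eps\le\lambda\delta$ for a fixed constant $\lambda$.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:data}--\eqref{ass:inv}. Along a subsequence of any sequence
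$(\eps,\delta)\to(0,0)$ with $\eps\le\lambda\delta$, the functions $\ue$
converge in $C([0,T];L^1_{\loc}(\R^2))$ for every $T>0$. The limit $u$
belongs to $L^\infty(\R^2\times\R_+)\cap\mathrm{Lip}(\R_+;L^1(\R^2))$ and is
a weak solution of \eqref{eq:system}: for all
$\phi\in C_c^\infty(\R^2\times[0,\infty))$,
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int\bigl(u\phi_t+f(k,u)\phi_x+g(l,u)\phi_y\bigr)\,dz\,dt
 +\int u_0\,\phi(\cdot,0)\,dz=0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{KRT}, where $\delta$ is a constant multiple
of $\eps$. Either version of the nonlinearity assumption stated there implies
\eqref{ass:nonlin}. The fluxes there are $C^2$ in $u$ and $C^1$ in $k,l$,
with derivatives understood to be bounded: the proof uses bounds on $f_u$,
$f_k$, $f_{uu}$, $f_{uk}$ and their analogues for $g$. The first three bounds
already give \eqref{ass:reg}, because they make $f$ Lipschitz and $f_u$ a
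uniform limit of continuous difference quotients. Remark \ref{rem:classical}
identifies $\ue$ with the classical solutions used in \cite{KRT}.
\end{remark}

\section{Two lemmas on determinants}

For $X,Y\in\R^2$ let $X\wedge Y=X_1Y_2-X_2Y_1$, and for $h>0$ let
$D_h\phi(x,y)=\phi(x+h,y)-\phi(x,y)$. We begin with the interaction identity
(compare \cite[Section 2]{GP}).

\begin{lemma}[Interaction identity]\label{lem:inter}
If $p,q\in H^1(\R^2;\R^2)$, then
\[
 \int D_hp\wedge D_hq\,dz
 =\int_0^h\!\!\int(p_x+q_y)(x+s,y)\wedge D_hq(x,y)\,dz\,ds.
\]
\end{lemma}

\begin{proof}
Put $m(x,y)=\int_0^hq(x+s,y)\,ds$. Then
\[
 D_hq=m_x,\qquad D_hp=\int_0^h(p_x+q_y)(x+s,y)\,ds-m_y.
\]
It remains to note that $\int m_y\wedge m_x\,dz=0$. This follows by
integration by parts for $m\in C_c^\infty$, and by density for $m\in H^1$.
\end{proof}

The next lemma is the only place where nonlinearity is used. For a continuous
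weight $\gamma:K\times[a,b]\to\R^2$, define
\[
 \Gamma_\gamma(\kappa,v,w)=
 \Bigl(\int_v^w\gamma(\kappa,s)f_u(k,s)\,ds\Bigr)\wedge
 \Bigl(\int_v^w\gamma(\kappa,s)g_u(l,s)\,ds\Bigr).
\]

\begin{lemma}[Coercivity]\label{lem:gram}
For each $\eta>0$ there is a polynomial weight $\gamma$ such that
\[
 (w-v)^2\le\eta\abs{w-v}+\Gamma_\gamma(\kappa,v,w)
 \qquad\text{for all $\kappa\in K$ and $v,w\in[a,b]$}.
\]
\end{lemma}

\begin{proof}
The weight $B_u=(f_u,g_u)$ gives the Gram determinant
\[
 \Gamma_{B_u}=\int_v^wf_u^2\,ds\int_v^wg_u^2\,ds
 -\Bigl(\int_v^wf_ug_u\,ds\Bigr)^2\ge0.
\]
If $v\ne w$, then $f_u$ and $g_u$ are linearly independent between $v$ and
$w$ by \eqref{ass:nonlin}, so the inequality is strict. Being continuous,
$\Gamma_{B_u}$ has a positive lower bound on the compact set where
$\abs{w-v}\ge\eta/2$. Since $\Gamma_{\Lambda B_u}=\Lambda^2\Gamma_{B_u}$, a
large constant $\Lambda$ gives
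\[
 (w-v)^2\le\tfrac\eta2\abs{w-v}+\Gamma_{\Lambda B_u}
 \qquad\text{everywhere}.
\]
By the Weierstrass theorem, choose a polynomial $\gamma$ with
$\abs{\gamma-\Lambda B_u}\le\theta\le1$. Then
$\abs{\Gamma_\gamma-\Gamma_{\Lambda B_u}}\le C_\Lambda\theta\abs{w-v}^2$,
which is at most $\frac\eta2\abs{w-v}$ if $\theta$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Until the concluding step we write $u$ for $\ue$. Constants $C$, including
those implicit in $O(\cdot)$, are independent of $\eps,\delta,t,h$. We have
$\norm{\nabla\kd}_1+\norm{\nabla\und}_1\le C$ and
$\norm{\nabla\kd}_\infty+\norm{\Delta\und}_1\le C/\delta$. Since
$\eps\le\lambda\delta$, it follows that
\begin{equation}\label{eq:moll}
 \norm{\nabla\kd}_1+\eps\norm{\nabla\kd}_2^2
 +\norm{\nabla\und}_1+\eps\norm{\Delta\und}_1\le C.
\end{equation}

For fixed $\eps,\delta$, problem \eqref{eq:visc} is a semilinear heat
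equation, solved in the usual way. Extend $B$ by zero for $u\notin[a,b]$; it
stays Lipschitz by \eqref{ass:inv}. We have
$\Div B(\kd,0)\in L^1\cap L^\infty$, and
$\nabla e^{\eps t\Delta}$ has norm at most $C(\eps t)^{-1/2}$ on each $L^p$.
The contraction principle for Duhamel's formula therefore gives a unique
bounded solution, and it lies in $C([0,T];L^1)$ for every $T$. The $L^2$
estimates for the heat equation give first $u\in L^2(0,T;H^1)$, hence
$\Div B(\kd,u)\in L^2(0,T;L^2)$, and then
\[
 u\in L^2(0,T;H^2),\qquad u_t\in L^2(0,T;L^2).
\]
This regularity suffices for all the computations below.

\begin{lemma}[$L^\infty$ bound and time regularity]\label{lem:time}
We have $a\le u\le b$ and
$\norm{u(t+\tau)-u(t)}_1\le C\tau$ for all $t,\tau\ge0$. In particular,
$\norm{u(t)}_1\le C(1+t)$, and $\norm{u_t(t)}_1\le C$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $w$ be one of $u-b$, $a-u$, $\pm(u(\cdot+\tau)-u)$, $\pm(u-\und)$. Then
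$w^+\in C([0,T];L^1)$ and
\[
 w_t+\Div(cw)=\eps\Delta w+r,
\]
where $c$ is a difference quotient of $B$ in $u$, so that $\abs c\le C$. Here
$r=0$, except in the last case, where
$r=\pm(\eps\Delta\und-\Div B(\kd,\und))$ and $\norm r_1\le C$ by
\eqref{eq:moll}. Test the equation with $\min(w^+/\theta,1)$. Drift and
diffusion together contribute
\[
 \frac1\theta\int_{\{0<w<\theta\}}
 \bigl(wc\cdot\nabla w-\eps\abs{\nabla w}^2\bigr)\,dz
 \le\frac C\eps\int_{\{0<w<\theta\}}w\,dz.
\]
The time integral of the right side tends to zero as $\theta\downarrow0$, by
dominated convergence. Thus
\begin{equation}\label{eq:contr}
 \norm{w^+(t)}_1\le\norm{w^+(0)}_1+t\norm r_1.
\end{equation}
The first two choices of $w$ give $a\le u\le b$. The others give
$\norm{u(t+\tau)-u(t)}_1\le\norm{u(\tau)-\und}_1\le C\tau$.
\end{proof}

From now on we fix a time at which $u\in H^2$, $u_t\in L^2$,
$\norm{u_t}_1\le C$, and \eqref{eq:visc} holds a.e.\ in $\R^2$. Almost every
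time has these properties. Given a scalar or $\R^2$-valued polynomial
$\gamma(\kappa,s)$, introduce the entropy fluxes
\[
 P(\kappa,v)=\int_0^v\gamma(\kappa,s)f_u(k,s)\,ds,\qquad
 Q(\kappa,v)=\int_0^v\gamma(\kappa,s)g_u(l,s)\,ds,
\]
and put $p=P(\kd,u)$, $q=Q(\kd,u)$. Integration by parts in $s$ shows that
$P$ and $Q$ are Lipschitz in $(\kappa,v)$. Hence
\begin{equation}\label{eq:pq}
 \abs p+\abs q\le C_\gamma\abs u,\qquad
 \abs{\nabla p}+\abs{\nabla q}
 \le C_\gamma\bigl(\abs{\nabla u}+\abs{\nabla\kd}\bigr),
\end{equation}
so $p,q\in L^1\cap L^\infty\cap H^1$. If $\Phi(\kappa,v)$ is Lipschitz and
$\Phi_v$ is continuous, varying one argument at a time gives
$\nabla[\Phi(\kd,u)]=\Phi_v\nabla u+O(\abs{\nabla\kd})$ a.e. We apply this to
$P,Q,f,g$ and use \eqref{eq:visc} to obtain
\begin{equation}\label{eq:entropy}
 p_x+q_y=\gamma(\kd,u)\,(\eps\Delta u-u_t)+O_\gamma(\abs{\nabla\kd}).
\end{equation}

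\begin{lemma}[Dissipation bound]\label{lem:energy}
We have $\eps\norm{\nabla u}_2^2\le C$.
\end{lemma}

\begin{proof}
Take $\gamma(\kappa,s)=s$ in \eqref{eq:entropy}. The right side is
integrable and $p,q\in L^1$, so the left side has integral zero. Therefore
$\eps\norm{\nabla u}_2^2=-\int uu_t\,dz+O(\norm{\nabla\kd}_1)\le C$.
\end{proof}

We come to the main estimate.

\begin{lemma}[Spatial translates]\label{lem:space}
For each $\eta>0$ there is a constant $C_\eta$ such that
\[
 \norm{D_hu(t)}_2^2\le C\eta(1+t)+C_\eta h
 \qquad\text{for all $t\ge0$ and $h>0$},
\]
with $C$ independent of $\eta$. The same holds for differences in $y$.
\end{lemma}

\begin{proof}
As $u$ is continuous in time with values in $L^2$, it suffices to consider
the times fixed above. Take $\gamma$ from Lemma \ref{lem:gram}, and apply
that lemma with $\kappa=\kd(x,y)$, $v=u(x,y)$ and $w=u(x+h,y)$. The two
vectors in $\Gamma_\gamma$ are bounded and differ from $D_hp$ and $D_hq$ by
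at most $C_\eta\abs{D_h\kd}$. Thus
\[
 (D_hu)^2\le\eta\abs{D_hu}+D_hp\wedge D_hq+C_\eta\abs{D_h\kd}.
\]
Integrating, and using Lemma \ref{lem:inter}, we find
\begin{equation}\label{eq:main}
 \norm{D_hu}_2^2\le2\eta\norm u_1
 +\int_0^h\!\!\int(p_x+q_y)\wedge\phi^s\,dz\,ds+C_\eta h\norm{\nabla\kd}_1,
\end{equation}
where $\phi^s(x,y)=D_hq(x-s,y)$.

Put $\psi=\gamma(\kd,u)\wedge\phi^s\in H^1$. By \eqref{eq:pq},
\[
 \norm{\phi^s}_\infty+\norm\psi_\infty\le C_\eta,\qquad
 \norm{\nabla\psi}_2\le C_\eta\bigl(\norm{\nabla u}_2+\norm{\nabla\kd}_2\bigr).
\]
Hence \eqref{eq:entropy} and one integration by parts give
\[
 \Bigl|\int(p_x+q_y)\wedge\phi^s\,dz\Bigr|
 \le\eps\norm{\nabla\psi}_2\norm{\nabla u}_2
 +C_\eta\bigl(\norm{u_t}_1+\norm{\nabla\kd}_1\bigr)\le C_\eta,
\]
by \eqref{eq:moll} and Lemmas \ref{lem:time} and \ref{lem:energy}. Inserting
this in \eqref{eq:main} proves the estimate. For differences in $y$,
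interchange $(x,p)$ and $(y,q)$ in Lemma \ref{lem:inter}. This changes only
the sign of the term that we have just bounded in absolute value.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Choosing first $\eta$ and then $h$ small in Lemma \ref{lem:space}, we see
that the functions $\ue(t)$ are continuous under translation in $L^2(\R^2)$,
uniformly in $\eps$, $\delta$ and $t\in[0,T]$. They are also bounded in
$L^2$. By the Kolmogorov--Riesz theorem \cite[Theorem 4.26]{Brezis}, they
form a precompact subset of $L^2_{\loc}$, hence of $L^1_{\loc}$. Lemma
\ref{lem:time} gives equicontinuity in time. By the Arzel\`a--Ascoli theorem,
a subsequence converges to some $u$ in $C([0,T];L^1_{\loc})$ for every $T$.

The bounds of Lemma \ref{lem:time} pass to the limit by Fatou's lemma, so
$a\le u\le b$ and $u\in\mathrm{Lip}(\R_+;L^1(\R^2))$. Since $B$ is Lipschitz,
$B(\kd,\ue)\to B(\kappa,u)$ in $L^1_{\loc}$. Also $\und\to u_0$ in $L^1$,
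and $\eps\ue\Delta\phi\to0$ in $L^1$ for each test function $\phi$. Thus the
weak form of \eqref{eq:visc} converges to \eqref{eq:weak}.
\end{proof}

We end with two remarks, neither of which is used above.

\begin{remark}\label{rem:classical}
By uniqueness, any bounded classical solution of \eqref{eq:visc} is $\ue$.
Conversely, the bounds used in \cite{KRT} imply $B\in C^1$, and then $\ue$ is
classical in the sense that $\ue_t$, $\nabla\ue$ and $\Delta\ue$ are
continuous for $t>0$. Indeed, interior $L^p$ estimates for the heat equation
\cite{LSU} give $\ue\in W^{2,1}_{p,\loc}$ for all $p<\infty$, so $\nabla\ue$
is continuous. Applied to $w=\ue_t$, which solves
$w_t-\eps\Delta w=-\Div(B_uw)$, they show that $w$ is continuous, and
\eqref{eq:visc} then shows the same for $\Delta\ue$. In \cite{KRT} the datum
$u_0$ is also cut off before it is mollified. This changes $\und$ by $o(1)$
in $L^1$. By \eqref{eq:contr}, applied to the difference of the two
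solutions, it affects neither the convergence nor the limit.
\end{remark}

\begin{remark}
The proof can give a rate. Suppose that $B_u$ is Lipschitz and that
$\Gamma_{B_u}\ge c\abs{w-v}^n$ for some $c>0$ and $n\ge2$. Then
\eqref{eq:pq} and \eqref{eq:entropy} hold with $\gamma=B_u$, and the proof of
Lemma \ref{lem:space} yields $\norm{D_h\ue(t)}_n\le Ch^{1/n}$ in both
directions, uniformly in $\eps$, $\delta$ and $t\ge0$. The limit $u$ inherits
this bound.
\end{remark}

\end{document}
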